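\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title{All face distributions of large complete graphs\\ and other dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sun determined which face distributions occur among the minimum genus embeddings of complete graphs. We solve the same problem in every genus, orientable or nonorientable, for all sufficiently large complete graphs: each distribution allowed by Euler's equation occurs. The proof applies to every large graph on $n$ vertices with minimum degree at least $(3/4+\eps)n$, and the constant $3/4$ is best possible. In particular, the genus of every such graph equals the Euler lower bound, which answers a question of Mohar and Thomassen.
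\end{abstract}

\section{Introduction}

The Map Color Theorem of Ringel and Youngs~\cite{Ringel} says that the genus of the complete graph $K_n$ is
$$\left\lceil \frac{(n-3)(n-4)}{12} \right\rceil,$$
the smallest value consistent with Euler's equation. Answering a question of Archdeacon and Craft, Sun~\cite{Sun-Faces} showed that this equation also predicts the face lengths. For $n\neq 5,8$, every face distribution that it allows in the orientable surface of minimum genus is attained, and there is a similar statement for nonorientable surfaces.

Those embeddings have at most five nontriangular faces, and they account for at most seven distributions for each $n$. In higher genus, special families are known. They include the nearly triangular embeddings of maximum genus and of arbitrary nonorientable genus in~\cite{Sun-Faces}, quadrangular embeddings (see Liu \emph{et al.}~\cite{Liu}), the embeddings with $4k$-sided faces of Grannell and McCourt~\cite{GrannellMcCourt}, and the embeddings with Hamiltonian faces of Ellingham and Stephens~\cite{EllinghamStephens}.

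For graphs that are only close to complete, even the genus is poorly understood. Mohar and Thomassen~\cite{MoharThomassen} ask whether there is a constant $c<1$ such that every graph with minimum degree at least $c|V|$ and $|E|\equiv 3|V| \pmod 6$ triangulates an orientable surface. Sun~\cite{Sun-Matching} describes the state of this problem and settles minimum degree $|V|-2$ when $6$ divides $|V|$. Packing short cycles, as Archdeacon and Grable~\cite{ArchdeaconGrable} and R\"odl and Thomas~\cite{RodlThomas} did for random graphs, gives the genus only up to a factor $1+o(1)$.

We show that a large graph on $n$ vertices with minimum degree at least $(3/4+\eps)n$ attains \emph{every} face distribution allowed by Euler's equation, in every surface. For large $n$, this removes both hypotheses of Sun's theorem, that the genus is minimum and that the graph is complete. The statement is false for minimum degree $3n/4-1$. We do not compute how large $n$ must be, so we add nothing to~\cite{Sun-Faces} for small complete graphs.

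The proof uses neither current graphs nor the Map Color Theorem. It has three main parts:

\begin{itemize}
\item A \emph{packing} step covers almost all edges by small graphs with explicit embeddings. It rests on decomposition theorems of Glock \emph{et al.}~\cite{GKLMO} and Delcourt and Postle~\cite{DP-NW}.
\item A \emph{filling} step joins these pieces into one surface, using some of the edges of a sparse reserve and creating only faces of a chosen length.
\item An \emph{absorbing} step draws the rest of the reserve, whatever it turns out to be, as chords of faces prepared in advance.
\end{itemize}

The filling step repeatedly adds a handle carrying several edges, as in the additional adjacency steps of Ringel and Youngs. The absorbing step combines sequences of edge flips, like those in~\cite{Ringel,Sun-Faces}, with the robust matchings of Montgomery~\cite{Montgomery}. The plan of building one absorber for all possible leftovers of a reserve comes from design theory (see Delcourt and Postle~\cite{DP-Refined}).

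Sections 2--4 contain the main statement and the tools we need. Filling and absorbing are treated in Sections 5 and 6. We prove the main result in Sections 7--9, and Section 10 discusses what remains open.

\section{Notation and terminology}

We refer to Mohar and Thomassen~\cite{MoharThomassen} for background. Graphs are finite and simple, and embeddings are cellular. We write $e(G)$, $\delta(G)$ and $\Delta(G)$ for the number of edges, the minimum degree and the maximum degree of $G$, and $G-H$ for the result of deleting the edges of $H$ from $G$.

An orientable embedding is given by a \emph{rotation system}, a cyclic order of the edges at each vertex. A vertex of degree $d$ has $d$ \emph{corners}, the gaps between consecutive edges. A face is a cyclic sequence of corners, written $[v_1,\dots,v_k]$, and $k$ is its \emph{length}. Its vertices need not be distinct. However, if the minimum degree is at least $2$, then any three consecutive vertices are distinct. A new edge inserted between two corners splits a face if the corners belong to the same face, and merges two faces otherwise. We also use rotation systems on disconnected graphs without isolated vertices. In a general embedding some edges are \emph{twisted}, and the surface is nonorientable exactly when some cycle has an odd number of twisted edges.

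A hypothesis $x\ll y,z$ means that $x>0$ is sufficiently small in terms of $y$ and $z$. Longer hierarchies are read from right to left. We use Chernoff's bounds for sums of bounded independent random variables, and also for sampling without replacement~\cite{Hoeffding}.

\section{Combinatorics of face distributions}

We record a face distribution as a \emph{list}, an unordered sequence $(a_1,\dots,a_f)$ of integers $a_i\geq 3$. An embedding \emph{realizes} the list if these are the lengths of its faces. Suppose $G$ has $n$ vertices. Each edge has two sides, so a list realized by an embedding of $G$ satisfies
\begin{equation}\label{eq-sum}
\sum_i a_i=2e(G).
\end{equation}
The Euler characteristic of the surface is $n-e(G)+f$. It is even if the surface is orientable, and given \eqref{eq-sum}, this is the same as
\begin{equation}\label{eq-parity}
\sum_i (a_i-2)\equiv 2n \pmod 4.
\end{equation}
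A list is \emph{admissible} for $G$ if it satisfies \eqref{eq-sum}, and \emph{orientably admissible} if it also satisfies \eqref{eq-parity}. Our main result is that these conditions are sufficient.

\begin{theorem}\label{thm-main}
For every $\eps>0$ there is an $n_0$ such that the following holds for all graphs $G$ on $n\geq n_0$ vertices with $\delta(G)\geq(3/4+\eps)n$. Every orientably admissible list is realized by an orientable embedding of $G$, and every admissible list is realized by a nonorientable embedding of $G$.
\end{theorem}

\begin{corollary}\label{cor-complete}
For all sufficiently large $n$, the lists realized by nonorientable embeddings of $K_n$ are exactly the partitions of $n(n-1)$ into parts of size at least $3$. Such a partition is realized by an orientable embedding if and only if its number of parts has the same parity as $n(n-3)/2$.
\end{corollary}

\begin{corollary}\label{cor-genus}
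For $G$ as in Theorem~\ref{thm-main}, the orientable and nonorientable genus are
$$\gamma(G)=\left\lceil\frac{e(G)-3n+6}{6}\right\rceil \quad\text{and}\quad \overline{\gamma}(G)=\left\lceil\frac{e(G)-3n+6}{3}\right\rceil.$$
If $e(G)\equiv 3n\pmod 6$, then $G$ triangulates an orientable surface.
\end{corollary}
\begin{proof}
An admissible list with $f\geq1$ entries exists exactly when $3f\leq 2e(G)$. Take the largest such $f$, subject to $n-e(G)+f$ being even in the orientable case.
\end{proof}

This answers the question of Mohar and Thomassen. Take $n_0$ for $\eps=1/20$ and let $c=\max\{4/5,\,1-1/n_0\}$. A graph with minimum degree at least $c|V|$ then has at least $n_0$ vertices, so Corollary~\ref{cor-genus} applies to it.

To see that $3/4$ is the right constant, we use Graham's example for triangle decompositions (see~\cite{DP-NW}).

\begin{proposition}\label{prop-sharp}
For every $n=12s$, there is a graph on $n$ vertices with minimum degree $3n/4-1$ for which the list $(3,\dots,3)$ is orientably admissible but is not realized in any surface.
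\end{proposition}
\begin{proof}
Take two halves, each consisting of two disjoint copies of $K_{3s}$, and add all edges between the halves. The graph is $(9s-1)$-regular and has $e=54s^2-6s\equiv 3n\pmod 6$ edges. Every triangle uses one of the $18s^2-6s<e/3$ edges inside the halves, so no embedding has $2e/3$ triangular faces.
\end{proof}

\section{Partial embeddings and packings}

We build embeddings from pieces in which some faces are already final.

\begin{definition}
A \emph{partial embedding} is a rotation system whose faces are divided into \emph{finished faces} and \emph{holes}, in such a way that every vertex lies on a hole. The corners of the holes are called \emph{open}.
\end{definition}

Partial embeddings of two edge-disjoint graphs can be \emph{combined}. At each common vertex, cut both rotations at an open corner and concatenate them. The finished faces of both pieces are still faces, and we declare all other faces to be holes. The number of open corners at a vertex is the sum of its numbers in the two pieces.

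We use three kinds of pieces. A single edge is a partial embedding with one hole. A closed trail $W$ gives a partial embedding whose only finished face is $W$: at each vertex, place each edge by which $W$ leaves directly after the edge by which it arrived. The third piece extends the familiar triangular embedding of $K_{m,m,m}$ (see White~\cite{White}).

For a prime $m>k\geq3$, the \emph{block} $B_k(m)$ has vertex classes $\{i\}\times\Z_m$ for $i=1,\dots,k$, and has all edges between cyclically consecutive classes. For $a,b\in\Z_m$, define a \emph{black} cycle through the vertices $(i,a+bi)$ in decreasing order of $i$, and a \emph{white} cycle through the vertices $(i,a+bi+i^2)$ in increasing order of $i$.

\begin{lemma}\label{lem-block}
The black and white cycles are the faces of an orientable embedding of $B_k(m)$.
\end{lemma}
\begin{proof}
Each edge lies on one black cycle and one white cycle, which traverse it in opposite directions. Fix a vertex $(i,x)$, and let $h$ and $j$ be the classes before and after $i$. Label each neighbor $(i',x')$ by the slope $(x'-x)/(i'-i)\in\Z_m$. A black cycle through $(i,x)$ passes from class $j$ to class $h$ and preserves the slope. A white cycle passes from class $h$ to class $j$ and adds $j-h\neq0$ to the slope. These passages therefore arrange all $2m$ neighbors in one cyclic order.
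\end{proof}

We regard $B_k(m)$ as a partial embedding whose holes are the white cycles with $b=0$. It has $km^2$ edges and $2m^2-m$ finished faces, and just one of the $2m$ corners at each vertex is open.

The rest of this section concerns finding pieces in a dense graph. We quote four results.

\begin{theorem}[Glock \emph{et al.}~\cite{GKLMO}, Delcourt and Postle~\cite{DP-NW}]\label{thm-decomp}
Let $F$ be a graph of chromatic number $3$ and let $\eps>0$. Suppose $n$ is sufficiently large, $G$ has $n$ vertices, and $\delta(G)\geq(3/4+\eps)n$. If $e(F)$ divides $e(G)$ and the greatest common divisor of the degrees of $F$ divides every degree of $G$, then $G$ decomposes into edge-disjoint copies of $F$.
\end{theorem}

\begin{remark}
Theorem~1.1 of~\cite{GKLMO} and a result of Yuster quoted there reduce this statement to fractional triangle decompositions, which are supplied by the preprint~\cite{DP-NW}. With $9/10$ in place of $3/4$, it is already in~\cite{GKLMO}. That version gives Theorem~\ref{thm-main} with $9/10$ by the same proof, which is enough for Corollary~\ref{cor-complete} and for the question of Mohar and Thomassen.
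\end{remark}

\begin{theorem}[Cavenagh~\cite{Cavenagh}]\label{thm-cav}
If $3\leq k\leq 3q$ and $k$ divides $3q^2$, then $K_{q,q,q}$ decomposes into cycles of length $k$.
\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm-box}
Let $|V|=n$ and $1/n\ll\sigma,1/\ell,1/m$. Every subset of $V^\ell$ with at least $\sigma n^\ell$ elements contains a \emph{box} $X_1\times\dots\times X_\ell$ with $|X_1|=\dots=|X_\ell|=m$.
\end{theorem}

\begin{theorem}[Montgomery~\cite{Montgomery}]\label{thm-template}
For all sufficiently large $h$, there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\sqcup Z$, where $|X|=3h$ and $|Y|=|Z|=2h$, that has a perfect matching between $X$ and $Y\cup Z'$ for every $Z'\subseteq Z$ of size $h$.
\end{theorem}

We use Theorem~\ref{thm-decomp} only in the following form.

\begin{corollary}\label{cor-pack}
Let $1/n\ll\eps,1/p$. Every graph $G$ on $n$ vertices with $\delta(G)\geq(3/4+\eps)n$ contains edge-disjoint copies of $K_{p,p,p}$ that miss at most $n/p$ edges at each vertex.
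\end{corollary}
\begin{proof}
Let $F$ consist of two disjoint copies of $K_{p,p,p}$ and a bridge between them. Its degrees are $2p$ and $2p+1$, so after deleting fewer than $e(F)$ edges we can decompose $G$ into copies of $F$. A vertex is an end of at most $n/(2p+1)$ of the bridges.
\end{proof}

A graph $\Gamma$ on $n$ vertices is \emph{$\alpha$-rich} if every set of at most four vertices has at least $\alpha n$ common neighbors. Minimum degree $(3/4+\eps)n$ implies $4\eps$-richness, and deleting a subgraph of maximum degree $\eta n$ lowers $\alpha$ by at most $4\eta$.

A \emph{task} in $\Gamma$ is a graph $J$ with an independent set of \emph{roots}, possibly empty, which are already placed on distinct vertices of $\Gamma$. A \emph{solution} places the other $u$ vertices so as to form a copy of $J$ in $\Gamma$. The task is \emph{$\sigma$-easy} if it has at least $\sigma n^u$ solutions. For example, suppose $\Gamma$ is large and $\alpha$-rich, and the nonroots have degree at most $4$ in $J$. Placing them one at a time shows that the task is $(\alpha/2)^u$-easy. The next lemma is a standard greedy argument.

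\begin{lemma}\label{lem-greedy}
Let $1/n\ll\eta\ll\sigma,1/b$. Suppose we have at most $\eta n^2$ tasks in $\Gamma$, each $\sigma$-easy and with at most $b$ vertices, and each vertex of $\Gamma$ is a root of at most $\eta n$ of them. Then the tasks have edge-disjoint solutions whose union has maximum degree at most $6b^3\eta n/\sigma$.
\end{lemma}
\begin{proof}
Solve the tasks in turn. Once a vertex has been used as a nonroot at least $4b^2\eta n/\sigma$ times, never use it as a nonroot again. This keeps the maximum degree at most $d=6b^3\eta n/\sigma$. At most $\sigma n/(4b)$ vertices are ever excluded, and they rule out at most $\sigma n^u/4$ solutions of the current task. The edges already used rule out at most $b^2dn^{u-1}\leq\sigma n^u/4$ more.
\end{proof}

\section{Filling holes}

A partial embedding with few open corners can be completed with faces of any one length $\ell\geq3$. We can even prescribe the number of edges added.

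\begin{theorem}\label{thm-fill}
Let $1/n\ll\zeta\ll\rho\ll\alpha,1/\ell$. Let $H$ and $\Gamma$ be edge-disjoint graphs on the same $n$ vertices, where $\delta(H)\geq2$ and $\Gamma$ is $\alpha$-rich. Suppose $H$ has a partial embedding with at most $\zeta n$ open corners at each vertex and with finished faces of lengths $a_1,\dots,a_f$. Let $N$ and $t$ be integers such that $\rho n^2\leq N\leq2\rho n^2$ and
\begin{equation}\label{eq-budget}
\sum_i a_i+t\ell=2(e(H)+N),\qquad \sum_i(a_i-2)+t(\ell-2)\equiv2n\pmod4.
\end{equation}
Then there is a subgraph $A\subseteq\Gamma$ with $e(A)=N$ and $\Delta(A)\leq\sqrt{\rho}\,n$, and an orientable embedding of $H\cup A$ whose faces are the finished faces of $H$ and $t$ further faces of length $\ell$.
\end{theorem}

We will shorten the holes by attaching handles, so we first need a supply of faces for the other ends of these handles. A \emph{request} is a sequence $(S_1,\dots,S_\ell)$ of vertex sets with $|S_1|\leq3$ and $|S_i|\leq2$ for $i\geq2$. A tuple $(x_1,\dots,x_\ell)$ \emph{meets} the request if each $x_i$ is adjacent in $\Gamma$ to all of $S_i$. We identify a black face $[x_\ell,\dots,x_1]$ of a block, where $x_i$ is in class $i$, with the tuple $(x_1,\dots,x_\ell)$. Put $\sigma=\alpha^\ell/3$.

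\begin{lemma}\label{lem-sockets}
Let $1/n\ll\rho\ll1/m\ll\alpha,1/\ell$ with $m$ prime, and let $q$ be an integer with $\rho n^2/2\leq q\ell m^2\leq2\rho n^2$. Every $\alpha$-rich graph $\Gamma$ on $n$ vertices contains between $(1-1/m)q$ and $q$ edge-disjoint copies of $B_\ell(m)$ such that their union has maximum degree at most $8\rho n/\sigma$, and every request is met by at least $\sigma qm^2/2$ of their black faces.
\end{lemma}
\begin{proof}
Consider the tuples $(x_1,\dots,x_\ell)$ that form a cycle of $\Gamma$ in this order. If we build one that meets a given request by choosing $x_1,\dots,x_\ell$ in turn, then each vertex has at most four prescribed neighbors. So at least $(\alpha n-\ell)^\ell\geq2\sigma n^\ell$ of these tuples meet the request. By repeated use of Theorem~\ref{thm-box}, all but at most $\sigma n^\ell$ of the tuples that form cycles can be partitioned into boxes. Let $\Omega$ be the union of the boxes. Every request is met by at least $\sigma n^\ell$ tuples of $\Omega$, and in particular $|\Omega|\geq\sigma n^\ell$.

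The sets $X_i$ of a box are disjoint, and cyclically consecutive ones are completely joined in $\Gamma$. Choose a box and bijections $X_i\to\Z_m$ uniformly at random. This gives a random copy of $B_\ell(m)$ in which each black face is uniformly distributed on $\Omega$, and so meets a given request with probability at least $\sigma$. A given vertex lies in at most $\ell n^{\ell-1}$ tuples, and in $m^{\ell-1}$ tuples of each box that uses it. Hence it lies in the copy with probability at most $\ell m/(\sigma n)$. In the same way, a given edge lies in the copy with probability at most $2\ell m^2/(\sigma n^2)$.

Take $q$ independent copies. There are only polynomially many requests, so with probability $1-o(1)$, every request is met by at least $3\sigma qm^2/4$ black faces and every vertex lies in at most $4\rho n/(\sigma m)$ copies. A given copy shares an edge with another with probability at most
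$$q\ell m^2\cdot\frac{2\ell m^2}{\sigma n^2}\leq\frac{4\rho\ell m^2}{\sigma}\leq\frac1{2m}.$$
By Markov's inequality, with probability at least $1/2$ this happens to at most $q/m$ copies. Fix an outcome with all these properties and discard those copies. We lose at most $qm\leq\sigma qm^2/4$ black faces.
\end{proof}

We call these black faces \emph{sockets}. The next operation joins a socket to a hole by a handle. Its parameters $c$ and $s$, and its sequence of $c$ \emph{spokes}, are as follows:
$$\begin{array}{c|c|c|l}
 & c & s & \text{spokes}\\ \hline
\ell=3 & 7 & 4 & x_1w_0,\ x_1w_1,\ x_1w_2,\ x_2w_2,\ x_2w_3,\ x_3w_3,\ x_3w_4\\
\ell=4 & 5 & 5 & x_1w_0,\ x_1w_2,\ x_2w_3,\ x_3w_4,\ x_4w_5\\
\ell\geq5 & \ell & (\ell-1)(\ell-3) & x_iw_{(i-1)(\ell-3)}\ \text{ for } i=1,\dots,\ell
\end{array}$$
In each row the spokes run from $x_1w_0$ to $x_\ell w_s$. Neither subscript ever decreases, and their sum increases by $\ell-2$ at each step. Also,
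\begin{equation}\label{eq-gain}
c(\ell-2)-2\ell=s-3\geq1.
\end{equation}

\begin{construction}[A move of size $d$, where $1\leq d\leq c$]\label{con-move}
Let $[\dots,w_0,w_1,\dots,w_s,\dots]$ be a hole of length at least $s$, and let $[x_\ell,\dots,x_1]$ be a socket. (If the length is exactly $s$, then $w_0$ and $w_s$ are the same corner.)
\begin{itemize}
\item Insert the first spoke, merging the two faces into
$$[\dots,w_0,x_1,x_\ell,\dots,x_2,x_1,w_0,w_1,\dots,w_s,\dots].$$
\item Insert the next $d-1$ spokes in order, as nested chords of this face from the part $x_\ell,\dots,x_2,x_1$ to the part $w_0,w_1,\dots,w_s$.
\end{itemize}
\end{construction}

Each chord cuts off a face of length $\ell$, which we declare finished. What remains is a single hole, whose length has changed by $2\ell-d(\ell-2)$. A move of size $c$ is \emph{full}. It replaces the segment $w_0,\dots,w_s$ of the hole by $w_0,x_1,x_\ell,w_s$.

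\begin{proof}[Proof of Theorem~\ref{thm-fill}]
Choose a prime $m$ and a constant $\xi$ with $\rho\ll1/m\ll\xi\ll\alpha,1/\ell$. In this proof, the constants implied by $O(\cdot)$ depend only on $\alpha$ and $\ell$.

Apply Lemma~\ref{lem-sockets} with $q=\lfloor(1-\xi)N/(\ell m^2)\rfloor$ and combine the blocks with $H$. The number of edges still to be added is between $\xi N$ and $2\xi N$. Every request is met by at least $\sigma N/(4\ell)$ sockets. Each vertex has $O(\rho n)$ open corners and lies on $O(\rho n)$ sockets, and the total number of open corners is at most $\zeta n^2+q\ell m\leq2N/m$. We first describe the remaining insertions, and then check that suitable sockets always exist.

(Joining the holes.) Number the holes and mark one corner on each. For each two consecutive holes, take a new socket, join its corner $x_1$ to the marked corner of the first hole, and join its corner $x_2$ to that of the second. If a marked corner has already been split by an edge, use either half. Each of these edges merges two faces. We are left with one hole, which passes through every vertex, so the graph is now connected. The length $k$ of the hole and the number $M$ of edges still to be added satisfy
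$$n\leq k=O(N/m),\qquad M\geq\xi N/2>ck.$$

(Closing the last hole.) Define $u$ by letting $t-u$ be the current number of finished faces other than those of $H$. The current embedding satisfies \eqref{eq-sum} and \eqref{eq-parity}. Comparing with \eqref{eq-budget} gives
$$u\ell=k+2M,\qquad u(\ell-2)\equiv k-2\pmod 4.$$
It follows that $u\geq1$, that $j=(M-u+1)/2$ is an integer with $j\leq M$, and that
\begin{equation}\label{eq-final}
k+2\ell j-(\ell-2)M=\ell.
\end{equation}
By \eqref{eq-gain} and \eqref{eq-final}, we have $2\ell(cj-M)=(s-3)M-c(k-\ell)>0$. Thus $j\leq M\leq cj$. We can therefore write $M$ as a sum of $j$ terms: first some terms equal to $1$, then at most one term strictly between $1$ and $c$, and then terms equal to $c$.

Perform moves of these sizes, in this order. They add exactly $M$ edges, and by \eqref{eq-final} they leave a hole of length $\ell$, which we declare finished. The hole is always long enough. Moves of size $1$ lengthen it, so each move that is not full starts from length at least $n$. Counting back from the end, each full move starts from length at least $\ell+s-3\geq s$. All the new faces have length $\ell$, and there are $t$ of them by \eqref{eq-budget}.

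(Bounding the degrees.) We position the moves as follows. Each move of size $1$ after the first is attached at a corner of the socket used in the previous move. Before the full moves begin, each original open corner and each socket has then received $O(1)$ new edges. So each vertex has received $O(\rho n)$ new edges and has $O(\rho n)$ open corners.

A full move closes the corners $w_1,\dots,w_{s-1}$ and leaves four consecutive open corners $w_0,x_1,x_\ell,w_s$. We regard the first and last of these as the same corners as before the move. For the following full moves, we alternate between the segment that starts at the first corner left by the previous move and the segment that ends at the last one. Since $s\geq4$, all four corners left by a move are closed within the next two moves. Thus each corner belongs to the segments of at most three full moves. The only new open corners are those of sockets, of which each vertex has $O(\rho n)$. Hence, however the sockets are chosen, the edges taken from $\Gamma$ always form a graph of maximum degree $O(\rho n)\leq\sqrt{\rho}\,n$.

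(Finding the sockets.) Whenever we need a socket, let $S_i$ be the set of vertices to be joined to $x_i$. These sets form a request. Let $S$ be their union. We reject a socket if it has been used, if it contains a vertex of $S$, or if it contains a vertex joined to $S$ by an edge already taken from $\Gamma$. The first rule rejects at most $2\xi N$ sockets, and the other two reject $O(\rho^2n^2)=O(\rho N)$. This is fewer than $\sigma N/(4\ell)$ in total, so some socket meeting the request remains. The edges to be inserted are then unused edges of $\Gamma$. They are distinct, because the socket avoids $S$, and two spokes at the same $x_i$ end at corners at most two steps apart on the hole, which belong to different vertices.
\end{proof}

\section{Absorbing edges as chords}

Theorem~\ref{thm-fill} controls how many edges of $\Gamma$ are used, but not which ones. We now prepare a place for the others. Fix $\ell\geq3$, and span each cycle in a family $\cP$ by a disk. A set of edges \emph{dissects} $\cP$ if its edges can be drawn, once each, as noncrossing chords of these disks so that every resulting region has $\ell$ sides.

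\begin{theorem}\label{thm-absorb}
Let $1/n\ll\eta\ll\alpha,1/\ell$. Let $\Gamma$ and $R$ be edge-disjoint graphs on the same $n$ vertices, where $\Gamma$ is $\alpha$-rich, $e(R)\geq n$ and $\Delta(R)\leq2\eta n$. Let $r$ be an integer with $0\leq r\leq e(R)$. Then $\Gamma$ contains a family $\cP$ of cycles and a set $I$ of edges, all edge-disjoint and with a union of maximum degree at most $\sqrt{\eta}\,n$, such that $I\cup E(R-A)$ dissects $\cP$ for every subgraph $A\subseteq R$ with $r$ edges.
\end{theorem}

A \emph{selector} consists of a family $\cP$ of cycles, a set $I$ of \emph{inner edges} and a set of edges called \emph{terminals}, all edge-disjoint, such that $I\cup\{e\}$ dissects $\cP$ for every terminal $e$. We say that the selector can \emph{take} any one of its terminals.

Suppose two selectors have exactly one edge $g$ in common, and $g$ is a terminal of both. Then their union is a selector in which $g$ is an inner edge and all other terminals remain terminals. Indeed, when one of the two takes another terminal, the other takes $g$. We call this \emph{linking} the selectors.

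\begin{construction}[Switches, wires and forks]\label{con-selectors}
We use three kinds of selectors.
\begin{itemize}
\item A \emph{switch} has two vertex-disjoint terminals $ab$ and $xy$, and no inner edges. It has one cycle, consisting of the edge $ax$, a path of length $\ell-2$ from $x$ to $b$, the edge $by$, and a path of length $\ell-2$ from $y$ to $a$. Each terminal cuts this cycle in half.
\item A \emph{wire} has two distinct terminals $ab$ and $a'b'$, which may share a vertex. Take six new vertices $x,y,u,w,x',y'$, and link four switches between consecutive edges of the sequence
$$ab,\quad xy,\quad uw,\quad x'y',\quad a'b'.$$
The paths in these switches have new internal vertices.
\item A \emph{fork} has three terminals. For $\ell\geq4$, it is a cycle of length $2\ell-2$, and the terminals are three chords joining opposite vertices. For $\ell=3$, take a pentagon, and name its diagonals $d_1,\dots,d_5$ so that consecutive diagonals share a vertex. Add a wire between $d_2$ and $d_4$, and make these two edges inner. The terminals are $d_1$, $d_3$ and $d_5$. To take $d_1$ or $d_3$, draw it in the pentagon together with $d_2$ and let the wire take $d_4$. To take $d_5$, draw it together with $d_4$ and let the wire take $d_2$.
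\end{itemize}
The \emph{core} of a fork is its cycle with the three chords if $\ell\geq4$, and its pentagon with the five diagonals if $\ell=3$.
\end{construction}

Cores have maximum degree at most $4$, so they are easy to find in a rich graph. Wires need a short argument.

\begin{lemma}\label{lem-wire}
Let $1/n\ll\sigma\ll\alpha,1/\ell$ and let $\Gamma$ be $\alpha$-rich on $n$ vertices. For any two distinct pairs $ab$ and $a'b'$, a wire with its two terminal edges deleted, rooted at $\{a,b,a',b'\}$, is a $\sigma$-easy task in $\Gamma$.
\end{lemma}
\begin{proof}
Write $N(\cdot)$ for common neighborhoods in $\Gamma$. There are at least $(\alpha n)^5$ ways to choose, in order,
$$x\in N(a,b,a',b'),\quad y\in N(a,b,x),\quad y'\in N(a',b',x),$$
$$u\in N(x,y,y'),\quad w\in N(x,y,y',u).$$
By the Cauchy--Schwarz inequality, there are at least $\alpha^{10}n^6$ tuples $(x,x',y,y',u,w)$ for which these conditions hold both as written and with $x'$ in place of $x$. All but $O(n^5)$ of them consist of six distinct nonroots. For such a tuple, $xy$, $uw$ and $x'y'$ are edges of $\Gamma$, and consecutive pairs in the sequence defining the wire are completely joined. This finishes the case $\ell=3$. For $\ell\geq4$, we then place the internal vertices of the paths, with at least $\alpha n/2$ choices for each.
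\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-absorb}]
Take the bipartite graph of Theorem~\ref{thm-template} with $h=e(R)\leq\eta n^2$. Identify $h$ vertices of $Z$ with the edges of $R$, keep $r$ further vertices of $Z$, and delete the rest of $Z$. We will identify $Y$ and these $r$ vertices with a set $D$ of $2h+r$ edges of $\Gamma$. For every $A\subseteq R$ with $r$ edges, there is then a perfect matching between $X$ and $D\cup E(R-A)$.

For each $x\in X$, we build a selector whose terminals are the neighbors of $x$. Take one fork for each neighbor $g$, and join one of its terminals to $g$ by a wire. Join these forks in a row by further wires, using each fork terminal at most once. Linking everything gives a selector. Its terminals are the neighbors of $x$ and two spare fork terminals, which we discard.

We find all these graphs in $\Gamma$ by three applications of Lemma~\ref{lem-greedy}, deleting the edges used after each: first for the edges of $D$, then for the cores, and then for all wires, including those inside forks. Each round has $O(\eta n^2)$ tasks and uses $O(\eta n)$ edges at each vertex, with constants depending only on $\alpha$ and $\ell$, so what remains of $\Gamma$ is always $\alpha/2$-rich. Only the last round has roots. An edge of $R$, of $D$ or of a core is a terminal of at most $100$ wires, so each vertex is a root $O(\eta n)$ times, as required.

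Let $\cP$ consist of the cycles of all the selectors, and let $I$ consist of their inner edges together with $D$. Given $A$, choose a perfect matching as above, and let the selector of each $x\in X$ take the edge matched to $x$.
\end{proof}

\section{Faces of bounded length}

We can now treat lists in which some length $\ell$ is frequent and the long faces have been chosen in advance. For use in Section~\ref{sec-long}, we also keep track of where the triangles are. Let $\pi(v)=\deg_G(v)/(2e(G))$, so that $\pi(v)\leq2/n$ in our graphs. Suppose an embedding of $G$ has $T$ triangular faces, of which $\tau(v)$ contain $v$. We call it \emph{$(\beta,\nu)$-balanced} if
\begin{itemize}
\item[(B1)] $|\tau(v)-3T\pi(v)|\leq\beta n$ for every vertex $v$, and
\item[(B2)] for every set $U$ of at most $n/2$ vertices, at least $\nu n|U|$ triangular faces have vertices both inside and outside $U$.
\end{itemize}

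\begin{proposition}\label{prop-bounded}
Let $3\leq\ell\leq L$, let $\eta\ll\beta,\eps,\mu,1/\ell$, and let $1/n\ll\eta,1/L$. Let $G$ have $n$ vertices and $\delta(G)\geq(3/4+\eps)n$. Let $\cW$ be a family of edge-disjoint closed trails in $G$ whose union has maximum degree at most $\eta n$. Suppose an orientably admissible list consists of the lengths of these trails and $f_k$ further entries equal to $k$ for $k=3,\dots,L$, where $f_\ell\geq\mu n^2$.

Then the list is realized by an orientable embedding of $G$ in which every trail of $\cW$ is a face. If $\ell=3$, the embedding can be chosen to be $(\beta,\mu/16)$-balanced.
\end{proposition}

It will be important that $\eta$ does not depend on $L$.

\begin{proof}
Choose constants $\rho$, $\rho'$ and a prime $m>L$ with
$$1/n\ll1/m\ll\rho'\ll\eta\ll\rho\ll\beta,\eps,\mu,1/\ell,$$
and let $r=\lceil\rho'n^2\rceil$.

(The reserve.) Set aside the edges of $\cW$. Then set aside a Hamilton cycle $C$, which exists by Dirac's theorem, and three edge-disjoint triangles. The remaining graph is $3\eps$-rich. Put each of its edges into $R$ independently with probability $\eta$. By Chernoff's bounds, we may assume that $\Delta(R)\leq2\eta n$ and that $R$ is $\eps\eta^4$-rich. In particular, $e(R)\geq r$. The edges that are left form a $2\eps$-rich graph, in which Theorem~\ref{thm-absorb} gives us $\cP$ and $I$.

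(The first filling.) Combine the partial embeddings given by the members of $\cW$ and $\cP$, the cycle $C$, and between zero and three of the triangles. Choose the number of triangles so that the lengths of the finished faces satisfy $\sum(a_i-2)\equiv2n\pmod4$. The resulting graph $H$ has maximum degree at most $2\sqrt{\eta}\,n$, and $G-H-R-I$ is $\eps$-rich. Every multiple $t$ of $4$ determines an integer $N$ satisfying \eqref{eq-budget}, and we can choose $t$ so that $\rho n^2\leq N\leq2\rho n^2$.

Theorem~\ref{thm-fill} extends $H$ to an embedded graph $H_1\subseteq G-R-I$ with $\Delta(H_1)\leq2\sqrt{\rho}\,n$. We now declare $C$ and the extra triangles to be the holes of $H_1$. Each vertex has between one and four open corners. Apart from those in $\cW$ and $\cP$, all finished faces have length $\ell$.

(The packing.) The graph $G-H_1-R-I$ has minimum degree at least $(3/4+\eps/2)n$. Apply Corollary~\ref{cor-pack} to it with $p=m\cdot L!$, and call the copies of $K_{p,p,p}$ \emph{tiles}. The tiles miss at most $3\sqrt{\rho}\,n$ edges of $G$ at each vertex. For $3\leq k\leq L$, Theorem~\ref{thm-cav} decomposes $K_{L!,L!,L!}$ into cycles of length $k$. Replacing each vertex by $m$ copies, we can decompose a tile into blocks $B_k(m)$. If we do so, we say that the tile has \emph{type} $k$. It then supplies $\varphi_k=(2-1/m)3p^2/k$ finished faces of length $k$.

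For each $k\neq\ell$, we give type $k$ to $\lceil f_k/\varphi_k\rceil$ tiles. By \eqref{eq-sum}, the number of edges this requires is at most
$$\sum_{k\neq\ell}\frac{kf_k}{2-1/m}+3p^2L\leq e(G)-\frac32\mu n^2+\frac{n^2}{m}.$$
So there are enough tiles, and a proportion $\theta\geq\mu$ of them are left over. These get type $\ell$. We choose the assignment of types uniformly at random, subject to these numbers. For each $k\neq\ell$, we turn fewer than $\varphi_k$ finished faces into holes, so that the tiles supply exactly $f_k$ finished faces of length $k$.

Combine $H_1$, the blocks, and the single edges missed by the packing. This gives a partial embedding of $H_2=G-R-I$ with at most $2n/m$ open corners at each vertex. Its finished faces are the members of $\cW$ and $\cP$, exactly $f_k$ further faces of each length $k\neq\ell$, and some number $f'$ of further faces of length $\ell$.

(The second filling.) Let $y=|I|+e(R)-r$. A dissection of $\cP$ by $y$ chords produces $|\cP|+y$ faces of length $\ell$. It increases the sum in \eqref{eq-sum} by $2y$ and does not change the sum in \eqref{eq-parity}. Our list is orientably admissible and $e(G)-y=e(H_2)+r$, so \eqref{eq-budget} holds for $H_2$ with
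$$N=r,\qquad t=f_\ell-f'-|\cP|-y.$$
Apply Theorem~\ref{thm-fill} with $\Gamma=R$ and with $2/m$, $\rho'$, $\eps\eta^4$ in place of $\zeta$, $\rho$, $\alpha$. We obtain an orientable embedding of $H_2\cup A$ for some $A\subseteq R$ with $r$ edges. The edges of $G$ still missing are those of $I\cup E(R-A)$. The cycles of $\cP$ are still faces, so by Theorem~\ref{thm-absorb} we can draw the missing edges inside them, cutting them into faces of length $\ell$. The resulting embedding of $G$ realizes the list.

(Balance.) Suppose $\ell=3$, and let $1\leq|U|\leq n/2$. Let $x(U)$ be the number of edges of tiles that have exactly one end in $U$, and let $x_3(U)$ count those in tiles of type $3$. The union of the tiles has minimum degree at least $3n/4$, so $x(U)\geq n|U|/4$. The tiles have bounded size, and those of type $3$ form a uniformly random subset of given size. Hence the inequality
$$|x_3(U)-\theta x(U)|\leq\sqrt{\rho}\,\theta x(U)$$
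fails with probability $\exp(-\Omega(n|U|))$. By a union bound, we may assume that it holds for every $U$.

Each edge counted by $x_3(U)$ lies on a black triangle, which is a face of the final embedding. A triangle contains at most two such edges, and $x_3(U)/2\geq\mu n|U|/16$. This proves (B2). Next, all but $O(\sqrt{\rho}\,n)$ corners at a vertex $v$ belong to finished faces of tiles, where the implied constant is absolute. Taking $U=\{v\}$ gives $\tau(v)=\theta\deg_G(v)+O(\sqrt{\rho}\,n)$. Summing over $v$ gives $3T=2\theta e(G)+O(\sqrt{\rho}\,n^2)$, and (B1) follows.
\end{proof}

\begin{remark}
The first filling cannot simply be omitted. The cycles of $\cP$ create more open corners than $R$ has edges, so their holes must be closed with edges from outside the reserve.
\end{remark}

\section{Nonorientable embeddings}

Because we can prescribe faces, crosscaps are easy to add afterwards.

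\begin{proposition}\label{prop-nonor}
Assume the hypotheses of Proposition~\ref{prop-bounded}, except that the list need only be admissible. Then the list is realized by a nonorientable embedding of $G$ in which every trail of $\cW$ is a face. If $\ell=3$, the embedding can be chosen to be $(\beta,\mu/32)$-balanced.
\end{proposition}
\begin{proof}
The five triangles $v_iv_{i+1}v_{i+2}$, for $i\in\Z_5$, form a M\"obius band. Its interior edges are the $v_iv_{i+1}$, and its boundary edges are the $v_iv_{i+2}$. Subdivide each boundary edge into a path of length $\ell-2$. The band now has five faces of length $\ell$ and a boundary cycle of length $5(\ell-2)$. Its graph has maximum degree $4$, so $G$ contains two edge-disjoint copies of it that avoid the edges of $\cW$.

To use a copy, delete its five interior edges from $G$, add its boundary cycle to $\cW$, and replace five of the $f_\ell$ entries $\ell$ by one entry $5(\ell-2)$. The list stays admissible, and the even number $\sum(a_i-2)$ decreases by $2$. So after using either one or two copies, the list is orientably admissible. Apply Proposition~\ref{prop-bounded} with $\beta/2$, $\eps/2$, $\mu/2$ and $2\eta$. Then replace the face bounded by each new cycle with its M\"obius band. This gives the required embedding. For $\ell=3$, the replacement destroys no triangles and changes $\tau(v)$ and $3T\pi(v)$ by $O(1)$.
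\end{proof}

\section{Long faces}\label{sec-long}

It remains to handle entries of unbounded size. If their sum is small, we choose the corresponding faces in advance. If it is large, we choose much shorter faces in advance and enlarge them at the end by merging them with triangles. Throughout this section, $G$ has $n$ vertices and $\delta(G)\geq(3/4+\eps)n$.

\begin{lemma}\label{lem-plant}
Let $1/n\ll\kappa\ll\eta,\eps$, and let $b_1,b_2,\dots$ be integers, each at least $3$, with sum at most $\kappa n^2$. Give each index $i$ a set of $\lfloor b_i/3\rfloor$ \emph{anchors}, and place every anchor independently on a random vertex with distribution $\pi$. With probability $1-o(1)$, there are edge-disjoint closed trails $W_i$ in $G$, with a union of maximum degree at most $\eta n$, such that $W_i$ has length $b_i$ and visits all anchors of $i$.
\end{lemma}
\begin{proof}
A vertex expects at most $2\kappa n/3$ anchors, so with probability $1-o(1)$ no vertex receives more than $\kappa n$. Order the anchors of $i$ cyclically. Between consecutive anchors we ask for paths of length $3$, $4$ or $5$, with total length $b_i$. When the two ends are the same vertex, we ask for a cycle instead. These tasks are $\eps^4$-easy, and each vertex is a root of at most $2\kappa n$ of them, so Lemma~\ref{lem-greedy} applies.
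\end{proof}

The merging is done by a well-known change of rotation, which also underlies Construction~8.1 of~\cite{Sun-Faces}.

\begin{lemma}\label{lem-merge}
In any embedding, three distinct faces that share a vertex can be merged into one face, without changing the graph, the other faces or the orientability. The new face visits all vertices of the old ones, and its length is the sum of their lengths.
\end{lemma}
\begin{proof}
Choose one corner of each face at the common vertex. These corners divide its rotation into three intervals $P,Q,S$. Write $P^-$ and $P^+$ for the first and last edges of $P$, and similarly for the others. Cutting the faces at the chosen corners leaves three walks, joining $P^+$ to $Q^-$, $Q^+$ to $S^-$, and $S^+$ to $P^-$. Change the rotation to $P,S,Q$, keeping the same twisted edges. The new corners $P^+S^-$, $S^+Q^-$ and $Q^+P^-$ join the three walks into one closed walk, and no other corner changes.
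\end{proof}

\begin{proposition}\label{prop-long}
Let $1/n\ll1/L\ll\eps,\mu$. The conclusions of Theorem~\ref{thm-main} hold for all lists in which the entries larger than $L$ have sum at least $6\mu n^2$.
\end{proposition}
\begin{proof}
Choose constants with $1/L\ll\eta\ll\beta\ll\eps,\mu$. For each entry $a_i>L$, let $b_i$ be the integer with
$$b_i\equiv a_i\pmod 6,\qquad a_i/L+3\leq b_i<a_i/L+9.$$
Then $4<b_i\leq10a_i/L\leq a_i/2$. Put $k_i=(a_i-b_i)/6$ and $D=\sum k_i$. Replace each such entry $a_i$ by one entry $b_i$ and $2k_i$ entries equal to $3$. This preserves the sum in \eqref{eq-sum}, and preserves the sum in \eqref{eq-parity} modulo $4$. The new list has $T\geq2D\geq\mu n^2$ entries equal to $3$.

Since $\lfloor b_i/3\rfloor\geq a_i/(3L)$, we can give the anchors of $i$ integer \emph{demands} between $0$ and $L$ with sum $k_i$. Apply Lemma~\ref{lem-plant} with $\kappa=10/L$ to obtain trails $W_i$, and let $d(v)$ be the total demand of the anchors placed on $v$. Its mean is $D\pi(v)\leq n$, so by Chernoff's bounds we may also assume that
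$$|2d(v)-2D\pi(v)|\leq\beta n\quad\text{for every vertex } v.$$
Proposition~\ref{prop-bounded} or~\ref{prop-nonor}, with $\ell=3$, realizes the new list by a $(\beta,\mu/32)$-balanced embedding of the desired orientability in which each $W_i$ is a face.

We claim that each vertex $v$ can be assigned $2d(v)$ triangular faces containing it, with no face assigned twice. The numbers
$$g(v)=2d(v)-\frac{2D}{3T}\,\tau(v)$$
sum to zero, and $|g(v)|\leq2\beta n$ by (B1). Let $U$ be any set of vertices, and put $u=\min\{|U|,n-|U|\}$. Summing $g$ over $U$ or over its complement, and using $2D\leq T$, we get
$$\sum_{v\in U}2d(v)\leq\frac13\sum_{v\in U}\tau(v)+2\beta nu.$$
A triangle inside $U$ contributes $1$ to the first term on the right. A triangle with vertices both inside and outside $U$ contributes at most $2/3$. So by (B2), the number of triangular faces meeting $U$ is at least $\frac13\sum_{v\in U}\tau(v)+\mu nu/96$. As $\beta\ll\mu$, the claim follows from Hall's theorem.

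Divide the triangles assigned to each vertex into pairs, and give each anchor there as many pairs as it demands. By Lemma~\ref{lem-merge}, we can merge the pairs given to the anchors of $i$ into the face $W_i$, one pair at a time. This face grows to length $b_i+6k_i=a_i$, so the resulting embedding realizes the original list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose constants with
$$1/n_0\ll1/L_2\ll\kappa\ll\eta\ll1/L_1\ll\eps.$$
If the entries larger than $L_1$ have sum at least $n^2/4$, apply Proposition~\ref{prop-long} with $L=L_1$ and $\mu=1/24$. If the entries larger than $L_2$ have sum at least $\kappa n^2$, apply it with $L=L_2$ and $\mu=\kappa/6$.

Suppose neither holds. The whole list has sum at least $3n^2/4$, so the entries of size at most $L_1$ have sum at least $n^2/2$. Hence some $\ell\leq L_1$ occurs at least $n^2/(2L_1^2)$ times. Lemma~\ref{lem-plant} gives a family $\cW$ of trails whose lengths are the entries larger than $L_2$. Now Propositions~\ref{prop-bounded} and~\ref{prop-nonor} apply with $L=L_2$, $\mu=1/(2L_1^2)$ and $\beta=1$.
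\end{proof}

\section{Concluding Remarks}

We determined all face distributions of large complete graphs, and found the asymptotically smallest minimum degree that guarantees the same answer. Two sharper statements remain unproved. The first is the classification for \emph{every} complete graph. Our $n_0$ is far beyond the reach of a computer search, and $K_5$ and $K_8$ are exceptions by~\cite{Sun-Faces}. Does Corollary~\ref{cor-complete} hold for all $n\geq9$?

The second is the exact degree threshold. By Proposition~\ref{prop-sharp}, the best one could hope for is $\delta(G)\geq3n/4$. Our proof needs the extra $\eps n$ both for Theorem~\ref{thm-decomp} and for richness. Removing it would presumably require a stability analysis like the one Delcourt and Postle~\cite{DP-NW} carried out for triangle decompositions.

Sun~\cite{Sun-Faces} also asks about exponentially large families of embeddings for each minimum genus face distribution of $K_n$, in the spirit of Korzhik and Voss~\cite{KorzhikVoss}. For large $n$, our construction gives $2^{\Omega(n^2)}$ nonisomorphic ones. Such a distribution is covered by Proposition~\ref{prop-bounded} with $\ell=3$, $L=8$ and $\cW$ empty. In the packing step, each of the $\Omega(n^2)$ blocks $B_3(m)$ may be replaced by its mirror image, independently of the others. Its black faces survive to the end, and a triangle cannot be a face of $K_n$ in both directions, so different choices give different rotation systems. An isomorphism class contains at most $2\cdot n!$ of these.

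\end{document}
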